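\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathbf{e}}

\begin{document}
\title{Interference Channels with Coordinated Multi-Point Transmission: Degrees of Freedom Beyond Zero-Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $K$-user interference channels in which each message may be given to at most $M$ transmitters. For the locally connected channel, where a transmitter is heard by $L+1$ consecutive receivers, the best known asymptotic per user degrees of freedom (DoF) has been the value $\max\{\frac12,\frac{2M}{2M+L}\}$ of El Gamal, Annapureddy and Veeravalli. We show that this value is suboptimal for every $L\ge3$ and $M\ge2$. With time-varying coefficients, a combination of zero-forcing and interference alignment achieves $\frac{2M+L-2}{2M+2L-2}$ for $M\ge L$, and $\frac{M+L}{M+2L}$ for $M\ge2$. The first value is exactly optimal among assignments to consecutive transmitters when $L\ge2$ and $M\ge2L^3$. For unrestricted assignments and codes, we prove that the per user DoF is $1-\frac{L}{2M}+O(M^{-3/2})$ for every fixed $L$, and that it equals $\frac23$ for $L=M=2$. For the fully connected channel, we prove the conjecture that $\frac{K+M-1}{2}$ DoF are achievable for all $K\ge M$.
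\end{abstract}

\section{Introduction}

Base stations that share messages over a backhaul can cancel each other's interference over the air. This is known as Coordinated Multi-Point (CoMP) transmission. Since the backhaul is limited, one would like to know how many degrees of freedom (DoF) are available when no message is shared by more than $M$ transmitters.

El Gamal, Annapureddy and Veeravalli~\cite{EAV} posed this question for large networks, leaving the assignment of messages to the designer. For a linear network with $L$ interferers per receiver, they showed that zero-forcing achieves $\frac{2M}{2M+L}$ DoF per user, and that this is optimal for $L=1$. Interference alignment~\cite{CJ} achieves $\frac12$ with no cooperation at all. They left open whether alignment can increase the cooperation gain beyond that of zero-forcing~\cite[Section VI-B]{EAV}.

We show that it can whenever $L\ge3$ and $M\ge2$. We also give upper bounds that determine the leading term of the DoF loss for every $L$, and that match the new lower bound exactly for a natural class of assignments.

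\subsection{Document Organization}
Section~\ref{sec:setup} fixes the model, and Section~\ref{sec:summary} lists the results and the main tools. Sections~\ref{sec:fc} and~\ref{sec:lc} treat fully and locally connected channels. Sections~\ref{sec:disc} and~\ref{sec:concl} discuss the schemes and what remains open. The auxiliary lemmas are proved in the Appendix.

\subsection{Related Work}
The cases $L=1,2$ are Wyner's models~\cite{Wyner}. They were studied for prescribed message assignments in~\cite{LSW,LLSW}. Work after~\cite{EAV} has considered an average backhaul constraint~\cite{EV,BEV} and joint uplink--downlink design~\cite{SE}. The cooperative downlink schemes in these papers use zero-forcing. We know of no earlier improvement on the lower bound of~\cite{EAV}, and of no earlier converse for $L,M\ge2$ that covers all assignments and all codes.

Several of our ingredients are borrowed. Alignment along monomials is due to Cadambe and Jafar~\cite{CJ}, and the superposition of several aligned spaces appears in~\cite{CJX}. Algebraic independence was first used to analyze CoMP alignment in~\cite{AEV}, where some receivers are also kept free of interference. Our splitting of gains into even and odd parts is analogous to asymmetric complex signaling~\cite{CJW}. Silencing transmitters to isolate clusters follows~\cite{LSW,EAV}, and our converses start from the reconstruction argument of~\cite[Lemma 4]{EAV}.

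\section{Problem Setup}\label{sec:setup}

There are $K$ single-antenna transmitter--receiver pairs, and
\begin{equation}
Y_i(t)=\sum_{j=1}^K H_{ij}(t)X_j(t)+Z_i(t).
\end{equation}
The noises are independent standard complex Gaussians, and each input has average power at most $P$. Intervals such as $[a,b]$ and $(a,b]$ consist of integers, and $\e_k$ is the $k$th unit vector.

\subsection{Channel Model}
In the fully connected channel all links are present. In the locally connected channel, the link $H_{ij}$ is present if and only if $j\le i\le j+L$. The coefficients of the links that are present are i.i.d.\ over $i,j,t$, with a continuous distribution of finite variance, and are known to all nodes. Time variation is used as in~\cite{CJ}, on which the term $\frac12$ in the bound of~\cite{EAV} also rests.

\subsection{Cooperation Model}
Receiver $k$ wants the message $W_k$, and the messages are independent. Message $W_k$ is known to a set $\T_k$ of at most $M$ transmitters, which does not change with time. An assignment is \emph{contiguous} if each $\T_k$ lies within $M$ consecutive indices. The assignments used for locally connected channels in~\cite{LSW,LLSW,EAV} are of this kind.

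\subsection{Degrees of Freedom}
If the rates $R_k(P)$ are achievable, user $k$ has $d_k=\lim_{P\to\infty}R_k(P)/\log P$ DoF. The supremum of $\sum_k d_k$ over assignments and codes is written $\eta(K,M)$ for the fully connected channel and $\eta_L(K,M)$ for the locally connected one. Following~\cite{EAV}, let
\begin{equation}
\tau_L(M)=\lim_{K\to\infty}\frac{\eta_L(K,M)}{K}.
\end{equation}
We write $\tau_L^{\rm (con)}(M)$ when only contiguous assignments are allowed. Our lower bounds hold for the lower limit and our upper bounds for the upper limit. A bounded number of users at the two ends of the network affects neither, and is ignored.

\section{Informal Summary of Results}\label{sec:summary}

The main result is the lower bound
\begin{equation}\label{eq:main}
\tau_L(M)\ge
\begin{cases}
\dfrac{2M+L-2}{2M+2L-2}, & M\ge L,\\[3mm]
\dfrac{M+L}{M+2L}, & 2\le M<L,
\end{cases}
\end{equation}
proved in Theorems~\ref{thm:large} and~\ref{thm:small}. Table~\ref{tab} compares it with~\cite{EAV}.

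\begin{table}[h]
\centering
\caption{Achievable per user DoF: the value in~\cite{EAV}, followed by the value in~\eqref{eq:main}.}\label{tab}
\begin{tabular}{|c|c|c|c|}\hline
 & $M=2$ & $M=3$ & $M=4$\\\hline
$L=3$ & $4/7\to5/8$ & $2/3\to7/10$ & $8/11\to3/4$\\\hline
$L=4$ & $1/2\to3/5$ & $3/5\to7/11$ & $2/3\to5/7$\\\hline
$L=6$ & $1/2\to4/7$ & $1/2\to3/5$ & $4/7\to5/8$\\\hline
\end{tabular}
\end{table}

In the other direction, Theorem~\ref{thm:conv} gives $M(1-\tau_L(M))\to L/2$ as $M\to\infty$. Theorem~\ref{thm:con} shows that the first line of~\eqref{eq:main} equals $\tau_L^{\rm (con)}(M)$ for $L\ge2$ and $M\ge2L^3$. Theorem~\ref{thm:two} gives $\tau_2(2)=\frac23$. For the fully connected channel, Theorem~\ref{thm:fc} proves a conjecture of~\cite{AEV}.

\subsection{Proof Techniques}
Treat the channel coefficients of one time slot as indeterminates. Let $\F$ be the field of complex rational functions in these and in finitely many auxiliary variables. The values of the auxiliary variables are drawn independently in each slot from a continuous distribution, as part of the code.

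A \emph{beam} of user $k$ is a vector $v\in\F^K$ supported on $\T_k$, and its \emph{output} is $y=Hv$. The entry $y_k$ is its \emph{direct gain}, and the other entries are its \emph{cross gains}. A \emph{layer} consists of a field $\E$ with $\C\subseteq\E\subseteq\F$ and, for each user $k$, a number $z_k\in\{0,1\}$ and $m_k\ge0$ beams, such that:
\begin{itemize}
\item all cross gains lie in $\E$, and those at receiver $k$ vanish if $z_k=0$;
\item the $m_k$ direct gains of user $k$, together with $1$ if $z_k=1$, are linearly independent over $\E$.
\end{itemize}

\begin{lem}\label{lem:layer}
Suppose that finitely many layers, indexed by $s$, use the same message assignment and satisfy $\sum_s(m_k^s+z_k^s)\le\Lambda$ for all $k$. Then the values $d_k=\frac1\Lambda\sum_s m_k^s$ can be approached simultaneously.
\end{lem}

We take $\E$ to be the fixed field of an involution or the kernel of a derivation. A derivation is a $\C$-linear map obeying the product rule. We use two standard facts. A derivation of $\F$ can be prescribed freely on algebraically independent elements. If $t$ is transcendental over a subfield, some derivation vanishes on the subfield but not at $t$.

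Two of the schemes also use the following form of projective duality for polygons.

\begin{lem}\label{lem:cyclic}
Let $\phi_1,\dots,\phi_g$, $g\ge L$, be linear forms on an $L$-dimensional space, any $L$ of them independent. With indices modulo $g$, let $u_k\ne0$ be annihilated by $\phi_{k-L+1},\dots,\phi_{k-1}$. Then $u_k,\dots,u_{k+L-1}$ are independent. If $g>L$, so are any $L$ of $u_k,\dots,u_{k+L}$.
\end{lem}

\section{Fully Connected Interference Channel}\label{sec:fc}

\subsection{Prior Work}
The spiral assignment is $\T_k=\{k,\dots,k+M-1\}$ modulo $K$. It is shown in~\cite{AEV} that it allows at most $\lceil\frac{K+M-1}2\rceil$ DoF, and that it achieves $\frac{K+M-1}{2}$ for $K<10$. The latter is conjectured there for all $K$.

\subsection{DoF Lower Bound}

\begin{thm}\label{thm:fc}
For all $K\ge M$, the spiral assignment gives $\eta(K,M)\ge\frac{K+M-1}{2}$.
\end{thm}
\begin{IEEEproof}
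Zero-forcing suffices if $K=M$, so let $N=K-M+1\ge2$. The entries of $H^{-1}$ are algebraically independent. Write its $j$th row as $(\phi_j,\gamma_{j,N+1},\dots,\gamma_{j,K})$ with $\phi_j\in\F^N$. A vector $y$ is the output of a beam of user $k$ exactly when $(H^{-1}y)_j=0$ for all $j\notin\T_k$, that is, for $j=k-N+1,\dots,k-1$ modulo $K$.

For each $k$ pick $\pi(k)\in[1,N]\setminus\{k\}$. Define $u_k\in\F^N$, and for $k>N$ also $w_k\in\F^N$, by
\[
(u_k)_{\pi(k)}=1,\quad (w_k)_{\pi(k)}=0,\qquad
\phi_ju_k=0,\quad \phi_jw_k=-\gamma_{j,k}\quad(j\notin\T_k).
\]
We call the other $N-1$ coordinates of these vectors free. The form $\phi_j$ annihilates $u_{j+1},\dots,u_{j+N-1}$, which are independent by Lemma~\ref{lem:cyclic}. The $K(N-1)$ free coordinates of the $u_k$ therefore determine every $\phi_j$ up to scale, and so must be algebraically independent. The free coordinates of the $w_k$ come from distinct $\gamma_{j,k}$ by an invertible linear map over $\C(\phi)$. Hence they are algebraically independent over $\C(\phi)$.

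Let $\theta$ be an auxiliary variable. By the previous paragraph there is a derivation with
\[
\partial\theta=1,\qquad \partial u_k=\e_k\ \ (k\le N),\qquad \partial u_k=w_k,\ \ \partial w_k=0\ \ (k>N).
\]
Put $\E=\ker\partial$, and pad $u_k,w_k$ with zeros to length $K$. Give user $k\le N$ the output $u_k$, with $z_k=1$. Give user $k>N$ the outputs $w_k+\e_k$ and $u_k-\theta(w_k+\e_k)$, with $z_k=0$. All cross gains lie in $\E$ and vanish beyond receiver $N$. The direct gain of a user $k\le N$ has derivative $1$, and the direct gains of a user $k>N$ are $1$ and $-\theta$. This is a layer, and Lemma~\ref{lem:layer} with $\Lambda=2$ gives $\frac N2+M-1$ DoF.
\end{IEEEproof}

\section{Locally Connected Interference Channels}\label{sec:lc}

Let $G$ be the $(g+L)\times g$ channel matrix from transmitters $[1,g]$ to receivers $[1,g+L]$. We describe its outputs by a parity-check matrix.

\begin{lem}\label{lem:band}
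(i) All maximal minors of $G$ are nonzero. The same holds for the $m\times(m+L)$ matrix between $m$ consecutive receivers and the transmitters they hear.

(ii) If $Gv$ is supported on $[i,i']$, then $v$ is supported on $[i,i'-L]$.

(iii) The column space of $G$ is the kernel of an $L\times(g+L)$ matrix $Q=[q_1\cdots q_{g+L}]$ whose last $L$ columns form the identity and whose other $gL$ entries are algebraically independent.
\end{lem}

By (iii), any $L+1$ columns of $Q$ satisfy a linear relation that is unique up to scale and has no zero coefficient. Equivalently, every set of $L+1$ receivers is the exact support of an output, unique up to scale.

\subsection{Prior Work}
In~\cite[Theorems 4 and 6--8]{EAV} it is proved that
\begin{equation}\label{eq:old}
\tau_L(M)\ge\max\left\{\frac12,\frac{2M}{2M+L}\right\},
\end{equation}
that equality holds if $L=1$ or $M=1$, and that zero-forcing alone cannot exceed $\frac{2M}{2M+L}$. That scheme uses isolated clusters of $2M$ active transmitters and $2M+L$ receivers. The $L$ middle receivers absorb all the interference and are not served.

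\subsection{Example: $M=L=3$}
Zero-forcing obtains $6$ DoF from $9$ users. We instead use clusters of $10$ users with $7$ active transmitters, and
\[
\T_1=\{1,2,3\},\quad \T_2=\{2,3,4\},\quad \T_3=\dots=\T_8=\{3,4,5\},\quad \T_9=\{4,5,6\},\quad \T_{10}=\{5,6,7\}.
\]
Receivers $1,2,9,10$ see no interference. At the other six, interference is confined to half of the signal space. The total is $4+\frac62=7$ DoF. The difficulty is that users $1,2,9,10$ must align their interference while using only some of the three central transmitters. The next proof chooses the alignment so that they can.

\subsection{Achieving DoF Gains Beyond Zero-Forcing}

\begin{thm}\label{thm:large}
If $M\ge L$, then $\displaystyle\tau_L(M)\ge\tau_L^{\rm (con)}(M)\ge\frac{2M+L-2}{2M+2L-2}$.
\end{thm}
\begin{IEEEproof}
Let $g=2M+L-2$. Cut the network into clusters of $g+L$ users, and silence the last $L$ transmitters of each. The clusters are then isolated, and we need $g$ DoF from one of them. Call the $2L$ users in $[M,M+2L-1]$ \emph{inner}, and the $M-1$ users on either side \emph{outer}.

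\emph{Step 1: a basis adapted to both ends.} For $j\in[1,L]$, take the relation among $q_1,\dots,q_j,q_{g+j},\dots,q_{g+L}$, and let $\ell_j$ be the sum of its first $j$ terms. Since no coefficient vanishes,
\begin{equation}\label{eq:flags}
\langle\ell_1,\dots,\ell_j\rangle=\langle q_1,\dots,q_j\rangle,\qquad
\langle\ell_j,\dots,\ell_L\rangle=\langle q_{g+j},\dots,q_{g+L}\rangle .
\end{equation}
Let $a_j,b_j\in\F^{g+L}$ be the solutions of $Qa_j=Qb_j=\ell_j$ supported on
\[
[M+j-1,\,M+j+L-2]\quad\text{and}\quad[M+j,\,M+j+L-1],
\]
respectively. Both supports consist of inner indices. The line through $\ell_j$ depends only on $q_1,\dots,q_L$, whereas $q_{M+j},\dots,q_{M+j+L-2}$ have indices in $[L+1,g]$. By Lemma~\ref{lem:band}(iii), $\ell_j$ is not in the span of these $L-1$ columns. So the entry of $a_j$ at $M+j-1$ is nonzero, and we rescale $\ell_j$ to make it $1$.

Let $\tilde Q=[\ell_1\cdots\ell_L]^{-1}Q$, so that $\tilde Qa_j=\tilde Qb_j=\e_j$. By~\eqref{eq:flags}, the $i$th column of $\tilde Q$ from the left is supported on its first $\min(i,L)$ coordinates. The $i$th column from the right is supported on its last $\min(i,L)$ coordinates.

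\emph{Step 2: an involution.} Consider the following parameters:
\begin{itemize}
\item the $L(L-1)$ entries in the supports of the $a_j$, other than the leading ones;
\item the $L^2$ entries in the supports of the $b_j$;
\item the $2(M-1)L-L(L-1)$ entries of the outer columns of $\tilde Q$ in the supports just described.
\end{itemize}
There are $gL$ in all. The vectors $a_j-b_j\in\ker\tilde Q$ have distinct leading positions, and the vectors $\tilde Qa_j$ are independent. Thus the $a_j$ and $b_j$ form a basis of the inner coordinates, and the equations $\tilde Qa_j=\tilde Qb_j=\e_j$ determine the inner columns of $\tilde Q$.

The field $\F_0$ generated over $\C$ by the parameters therefore contains the entries of $\tilde Q$. It also contains those of $Q$, which is obtained by normalizing the last $L$ columns. By Lemma~\ref{lem:band}(iii), $\F_0$ has transcendence degree at least $gL$, so the parameters are algebraically independent. Hence $\F_0$ has an automorphism $\sigma$ that negates the entries of all $b_j$ and fixes the other parameters. Let $\E$ be its fixed field, and write $x^\pm=(x\pm\sigma x)/2$. Fix $\beta\in\F_0\setminus\E$.

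\emph{Step 3: the beams.} For a user $k$ and $\alpha\in\F_0$, put
\begin{equation}\label{eq:beam}
y(k,\alpha)=\alpha\e_k-\sum_{j=1}^L\Big[(\alpha\tilde Q_{jk})^+a_j+(\alpha\tilde Q_{jk})^-b_j\Big].
\end{equation}
This lies in $\ker\tilde Q$, so it is an output. The sum in~\eqref{eq:beam} is supported on the inner receivers. It is fixed by $\sigma$, because $\sigma$ negates both factors of each second term.

Give each outer user $y(k,1)$ and $y(k,\beta)$, with $z_k=0$. Their direct gains are $1$ and $\beta$. Give each inner user $y(k,\beta)$, with $z_k=1$. Its direct gain lies in $\beta+\E$, hence outside $\E$.

It remains to check the transmit sets, using Lemma~\ref{lem:band}(ii). An inner user needs only the $L\le M$ transmitters $[M,M+L-1]$. For $k\le M-1$, only the terms $j\le\min(k,L)$ occur in~\eqref{eq:beam}, so transmitters $[k,\,M+\min(k,L)-1]$ suffice. For the $i$th user from the right, $i\le M-1$, transmitters $[M+L-\min(i,L),\,g+1-i]$ suffice. Each of these intervals has at most $M$ elements. Lemma~\ref{lem:layer} with $\Lambda=2$ now gives $2(M-1)+L=g$ DoF.
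\end{IEEEproof}

For $M<L$ the inner users above would need too many transmitters. The second scheme keeps every transmitter active and lets neighboring groups interfere.

\begin{thm}\label{thm:small}
If $M\ge2$, then $\displaystyle\tau_L(M)\ge\frac{M+L}{M+2L}$.
\end{thm}
\begin{IEEEproof}
Cut the users into groups of $g=M+L-1$. Number one group $1,\dots,g$, and set $\T_k=\{k,\dots,k+M-1\}$ modulo $g$. Receivers $[L+1,g]$ hear only this group, and have $z_k=0$. Receivers $[1,L]$ have $z_k=1$. So do receivers $[g+1,g+L]$, which are the first $L$ of the next group.

By Lemma~\ref{lem:band}, the following outputs are available:
\[
\begin{array}{llll}
\text{user}&\text{output}&\text{support}&\text{transmitters}\\\hline
k\le L& y^k & [k,L]\cup[g+1,g+k] & [k,k+M-1]\\
k>L& y^{k,{\rm R}} & \{k\}\cup[g+1,g+L] & [k,g]\\
k>L& y^{k,{\rm L}} & [1,L]\cup\{k\} & [1,k-L].
\end{array}
\]
Each has $L$ nonzero cross gains. Scale it so that one of them equals $1$.

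We use $g$ layers. For layer $s$, let $S=\{s,\dots,s+L\}$ modulo $g$. In every group, the layer contains all the $y^{k,{\rm R}}$, together with $y^k$ or $y^{k,{\rm L}}$ for each $k\in S$. This makes $g+1$ outputs per group. The field $\F_1$ generated by the cross gains of one group thus has transcendence degree at most $(g+1)(L-1)$ over $\C$.

Let $\mathcal N$ be the $L$-dimensional space of outputs of the group that vanish on $[L+1,g]$. For $k\in S$, define $t_k\in\F$ and a nonzero $u_k\in\mathcal N$ by
\[
t_k=y^k_k,\quad u_k=y^k\quad(k\le L),\qquad\quad
t_k=\frac{y_k^{k,{\rm R}}}{y_k^{k,{\rm L}}},\quad u_k=y^{k,{\rm R}}-t_ky^{k,{\rm L}}\quad(k>L).
\]
We claim that some derivation vanishes on $\F_1$ and at none of the $t_k$.

The $g$ inputs are linear forms on $\mathcal N$. Any $L$ of them are independent, by Lemma~\ref{lem:band}(i) for receivers $[L+1,g]$. The inputs outside $\T_k$ annihilate $u_k$. By Lemma~\ref{lem:cyclic}, the $u_k$, $k\in S$, span $\mathcal N$ and satisfy
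\begin{equation}\label{eq:circuit}
\sum_{k\in S}\lambda_ku_k=0,\qquad\text{with every }\lambda_k\ne0 .
\end{equation}

Now consider the field $\F_2=\F_1(t_k:k\in S)$. It contains the entries of the $u_k$. As $\mathcal N$ is the graph of $-[q_1\cdots q_L]$, it contains the $L^2$ entries of $q_1,\dots,q_L$. For $k\in[L+1,g]$, it contains the ratios of the entries of $q_k$, because these are ratios of cross gains of $y^{k,{\rm R}}$. So its transcendence degree is at least
\[
L^2+(M-1)(L-1)=(g+1)(L-1)+1 .
\]
Some $t_k$ is therefore transcendental over $\F_1$. Choose a derivation $\partial$ of $\C(G)$ that vanishes on $\F_1$ but not at that $t_k$.

For each $k\in S$ we have $\partial u_k=(\partial t_k)f_k$. Here $f_k=\e_k$ if $k\le L$, and $f_k=y_k^{k,{\rm L}}\e_k-y^{k,{\rm L}}$ otherwise. In both cases $Qf_k=c_kq_k$ with $c_k\ne0$. Differentiating~\eqref{eq:circuit} and applying $Q$ gives
\[
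\sum_{k\in S}\lambda_kc_k(\partial t_k)\,q_k=0 .
\]
This is a nontrivial relation among $L+1$ columns of $Q$, so none of its coefficients vanishes. The claim follows.

Different groups involve disjoint sets of channel variables. Their derivations therefore combine into one derivation of $\F$, whose kernel $\E$ makes the chosen outputs a layer. Each user belongs to $S$ in $L+1$ of the $g$ layers. Hence $\sum_s(m_k^s+z_k^s)=g+L+1=M+2L$ for every $k$. A group has $g(g+1)$ beams over all layers, so Lemma~\ref{lem:layer} gives $\frac{g+1}{M+2L}$ DoF per user.
\end{IEEEproof}

\begin{cor}
Inequality~\eqref{eq:old} is strict for all $L\ge3$ and $M\ge2$. Moreover, $\tau_L(2)\ge\frac12+\frac1{2L+2}$ for every $L$.
\end{cor}
\begin{IEEEproof}
The right side of~\eqref{eq:old} is $1-L/\max\{2L,2M+L\}$. Theorem~\ref{thm:large} replaces the denominator by $2M+2L-2$, which is larger if $M\ge L\ge3$. Theorem~\ref{thm:small} replaces it by $M+2L$, which is larger if $2\le M<L$. The last statement is Theorem~\ref{thm:small} for $M=2$.
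\end{IEEEproof}

\subsection{DoF Upper Bounds}

Fix an assignment and reliable codes achieving $(d_k)$. Define the \emph{loss} $\delta_k=1-d_k\ge0$, and let $\delta(I)=\sum_{k\in I}\delta_k$. Let $\tilde X_j$ be $X_j$ plus fresh unit Gaussian noise. An \emph{observation} is one of the $Y_i$ or $\tilde X_j$. For a set $B$ of users with complement $\bar B$, and a set $\mathcal S$ of observations, put
\[
\rho_B(\mathcal S)=\lim_{P\to\infty}\lim_{n\to\infty}\frac{I(W_B;\mathcal S^n\mid W_{\bar B},H^n)}{n\log P}.
\]
The limits are taken along subsequences on which these finitely many bounded quantities all converge. We abbreviate $\rho_{\{k\}}$ to $\rho_k$.

\begin{lem}\label{lem:rho}
(a) $\rho_B(\mathcal S\cup\mathcal S')\le\rho_B(\mathcal S)+\rho_B(\mathcal S')$, and $\rho_B(\mathcal S)\le\sum_{k\in B}\rho_k(\mathcal S)$.

(b) $\rho_B(Y_B)\ge\sum_{k\in B}d_k$, and $\rho_B(Y_i)\le\delta_i$ for $i\notin B$.

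(c) Suppose the noiseless part of each observation in $\mathcal S'$ is a linear combination, with coefficients rational in $H$, of the noiseless parts of $\mathcal S$ and of inputs $X_j$ with $j\notin\bigcup_{k\in B}\T_k$. Then $\rho_B(\mathcal S')\le\rho_B(\mathcal S)$.
\end{lem}

Let $\Sigma_x=\{\tilde X_j:j\in(x-L,x]\}$. These are the inputs heard on both sides of the cut between receivers $x$ and $x+1$. The next lemma bounds the loss in a window in terms of the information that crosses its ends. It also shows that gaps in a transmit set limit that information.

\begin{lem}\label{lem:window}
(i) Let $J=(x,y]$ with $|J|\ge L$, and let $B,D\subseteq J$ be disjoint with $|B|+|D|\le L$. Then
\[
\delta(J\setminus D)\ge|B|-\sum_{k\in B}\big(\rho_k(\Sigma_x)+\rho_k(\Sigma_y)\big).
\]
The sum is zero if the transmitters carrying $W_B$ are heard only inside $J$.

(ii) If $x_1<\dots<x_L$ lie outside $\T_k$ and $k\notin(x_1,x_L]$, then $\rho_k(\Sigma_{x_L})\le\delta((x_1,x_L])$.
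\end{lem}
\begin{IEEEproof}
(i) Apart from the inputs in $\Sigma_x$ and $\Sigma_y$, the receivers in $J$ hear only transmitters $(x,y-L]$. By Lemma~\ref{lem:band}(i), these inputs can be solved for from the receivers in $A=J\setminus(B\cup D)$. Lemma~\ref{lem:rho} gives
\[
|B|-\delta(B)\le\rho_B(Y_B)\le\rho_B(Y_A\cup\Sigma_x\cup\Sigma_y)\le\delta(A)+\sum_{k\in B}\big(\rho_k(\Sigma_x)+\rho_k(\Sigma_y)\big).
\]
If $\T_k\subseteq(x,y-L]$, then $W_k$ affects neither $\Sigma_x$ nor $\Sigma_y$.

(ii) Receivers $[x_1+L,x_L]$ hear only transmitters $[x_1,x_L]$, and $L$ of these do not carry $W_k$. By Lemma~\ref{lem:band}(i), the other inputs can be solved for from these receivers. Now apply Lemma~\ref{lem:rho}.
\end{IEEEproof}

\subsubsection{Arbitrary Message Assignments}

\begin{thm}\label{thm:conv}
For all $L$ and $M$,
\begin{equation}
\tau_L(M)\le1-\frac{L}{2M}\left(1-\frac{5L}{\sqrt M}\right).
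\end{equation}
Together with Theorem~\ref{thm:large}, this gives $\tau_L(M)=1-\frac L{2M}+O(M^{-3/2})$ for fixed $L$.
\end{thm}
\begin{IEEEproof}
We may assume $\sqrt M>5L$. Put $r=\lceil\sqrt M\rceil$, $s=2Lr$ and $N=M+s$. We show that every interval $I$ of $2N+r$ users satisfies
\begin{equation}\label{eq:interval}
\delta(I)\ge L-2L^2/r .
\end{equation}
Assume $\delta(I)<L$, as otherwise there is nothing to prove.

Let $k$ be one of the $r$ central users of $I$. Since $|\T_k|\le M$, there are $s$ values $x_1<\dots<x_s$ in $[k-N,k-1]$ for which neither $x_i$ nor $x_i+N$ is in $\T_k$. Call $(k,x_i)$ a \emph{candidate} if $i\ge L$. Its \emph{cost} is $\rho_k(\Sigma_{x_i})+\rho_k(\Sigma_{x_i+N})$. By Lemma~\ref{lem:window}(ii), the cost is at most
\[
\delta((x_{i-L+1},x_i])+\delta((x_{i-L+1}+N,x_i+N]).
\]
For fixed $k$, these intervals lie in $I$ and cover each index at most $L-1$ times. So the total cost of all $r(s-L+1)$ candidates is at most $rL^2$.

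Sort the candidates by their second coordinate $x$, which takes fewer than $N+r\le r(r+2L+1)$ values. For each $x$, form disjoint batches of $L$ candidates, leaving at most $L-1$ over. As $r>5L$, the number of batches is at least
\[
\frac{r(s-L+1)-(L-1)r(r+2L+1)}{L}=\frac{r(L+1)(r-2L+2)}{L}\ge\frac{r^2}2 .
\]
Some batch therefore costs at most $2L^2/r$. Its $L$ users lie in $(x,x+N]\subseteq I$, and Lemma~\ref{lem:window}(i) gives~\eqref{eq:interval}.

Finally, let $u=L/\sqrt M$. Since $r\le1.2\sqrt M$, we have $|I|=2M+(4L+1)r\le2M(1+3u)$. Tiling the network with such intervals shows that the average loss is at least $\frac{L(1-2u)}{2M(1+3u)}\ge\frac L{2M}(1-5u)$.
\end{IEEEproof}

\subsubsection{Contiguous Message Assignments}

\begin{thm}\label{thm:con}
If $L\ge2$ and $M\ge2L^3$, then $\displaystyle\tau_L^{\rm (con)}(M)=\frac{2M+L-2}{2M+2L-2}$.
\end{thm}
\begin{IEEEproof}
Let $w=M+L$. In view of Theorem~\ref{thm:large}, we must show that the average loss is at least $L/(2w-2)$.

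Choose $a_k$ with $\T_k\subseteq[a_k,a_k+M-1]$, and let $J_k=[a_k,a_k+w-1]$. If $k\notin J_k$, then $W_k$ has rate zero and $\T_k$ may be emptied. So we may assume $k-w+1\le a_k\le k$ for all $k$. Lemma~\ref{lem:window}(i) gives two facts:
\begin{itemize}
\item[(A)] an interval containing $J_k$ for $L$ different users has loss at least $L$;
\item[(B)] $\delta(J_k\setminus D)\ge1$ whenever $|D|\le L-1$ and $k\notin D$.
\end{itemize}
Put $c=\frac1{L+1}$. Let $\chi(p)=1$ if $\delta_i\ge1-c$ for all $i\in[p-L,p)$, and let $\chi(p)=0$ otherwise. Given $p$, set $p^*=p+2w+2L-2$. We find $p'\in(p,p^*]$ with
\begin{equation}\label{eq:step}
\delta([p,p'))\ge\frac{L}{2w-2}\big(p'-p+\chi(p')-\chi(p)\big).
\end{equation}
Iterating~\eqref{eq:step} proves the theorem, because the terms in $\chi$ telescope.

The hypothesis implies $2w-2\ge L(L+1)(2L+1)$. So $p'=p^*$ works if $\delta([p,p^*))\ge L+c$. Assume from now on that $\delta([p,p^*))<L+c$.

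Let $b$ be the least integer such that at least $L$ users have $a_k\in[p,b]$, and let $p'=b+w$. The $2L-1$ users in $[p+w-1,\,p+w+2L-3]$ have $J_k\subseteq[p,p^*)$. Hence $p'\le p^*$, and at least $L$ of them have $a_k\ge b$. By (A), $\delta([b,p^*))\ge L$. Using also $L+c-L(1-c)=1$, we get
\begin{equation}\label{eq:light}
\delta([p,b))<c,\qquad\text{and}\qquad\delta([p,p'-L))<1\ \text{ if }\chi(p')=1 .
\end{equation}
Fact (A) also gives $\delta([p,p'))\ge L$. If~\eqref{eq:step} fails, it follows that
\begin{equation}\label{eq:fail}
b\ge p+w-1+\chi(p)-\chi(p').
\end{equation}

By~\eqref{eq:fail}, the interval $[p+M-1+\chi(p),\,b-1]$ contains at least $L-\chi(p')$ users. Each has $p-L+\chi(p)\le a_k<b$. At most $L-1$ of them have $a_k\ge p$, by the choice of $b$. If $\chi(p')=1$, none of them does, since (B) with $D=[p'-L,p'-2]$ would contradict~\eqref{eq:light}. As $L\ge2$, some user $k\ge p$ has $p-L+\chi(p)\le a_k<p$.

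\textbf{Case 1:} $a_k>p-L$. Then (B) with $D=[a_k,p)$ gives $\delta([p,p+w-2])\ge1$. By~\eqref{eq:fail}, this interval lies in $[p,b)$ if $\chi(p')=0$, and in $[p,p'-L)$ if $\chi(p')=1$. Either way~\eqref{eq:light} is contradicted.

\textbf{Case 2:} $a_k=p-L$. Then $\chi(p)=0$, so $\delta_i<1-c$ for some $i\in[p-L,p)$. Fact (B) with $D=[p-L,p)\setminus\{i\}$ gives $\delta([p,p+w-L-1])>c$. By~\eqref{eq:fail}, this interval lies in $[p,b)$, which again contradicts~\eqref{eq:light}.
\end{IEEEproof}

\subsubsection{Wyner's Symmetric Model with $M=2$}

\begin{thm}\label{thm:two}
$\tau_2(2)=\frac23$.
\end{thm}
\begin{IEEEproof}
The lower bound is~\eqref{eq:old}. For the converse, renumber the transmitters so that $j$ is heard at $j-1,j,j+1$. We show that $s_k=\delta_{k-1}+\delta_k+\delta_{k+1}$ has average at least $1$. Call $k$ \emph{light} if $s_k<1$.

Call user $k$ \emph{right} if $\T_k=\{k+1,k+2\}$, \emph{left} if $\T_k=\{k-2,k-1\}$, and \emph{central} if $\T_k\subseteq[k-1,k+1]$. The inputs of a central user can be solved for from receivers $k\pm1$, so $s_k\ge1$ by Lemma~\ref{lem:rho}. For a user of none of these types, receiver $k$ hears at most one member of $\T_k$. If it hears one, an adjacent receiver hears that member and no other. Lemma~\ref{lem:rho} then gives
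\begin{equation}\label{eq:other}
\delta_{k-1}+\delta_k\ge1\quad\text{or}\quad\delta_k+\delta_{k+1}\ge1 .
\end{equation}
Thus every light user is right or left. For a right user, Lemma~\ref{lem:window}(i) gives
\begin{equation}\label{eq:right}
s_{k+1}\ge1,\qquad\delta_k+\delta_{k+1}+\delta_{k+3}\ge1,
\end{equation}
and the mirror image holds for a left user.

Let $k$ be light and right. Then $k+1$ is not left. If $k+1$ is right, put $\pi(k)=k+3$; Lemma~\ref{lem:window}(i) for $B=\{k,k+1\}$ gives $\delta([k,k+4])\ge2$. Otherwise put $\pi(k)=k+2$. If $k+1$ is central, the same lemma gives $\delta([k-1,k+3])\ge2$. In the remaining case, \eqref{eq:other} gives $\delta_{k+1}+\delta_{k+2}\ge1$, which we add to the second inequality of~\eqref{eq:right}. In every case
\[
s_k+s_{\pi(k)}\ge2,
\]
and no index in $(k,\pi(k)]$ is light. Define $\pi$ symmetrically for light left users.

It remains to treat collisions $\pi(k)=\pi(k')$ with $k<k'$. In a collision, $k$ is right and $k'$ is left, and no other light user or its image lies in $[k,k']$. So it suffices to show $\sum_{i=k}^{k'}s_i\ge k'-k+1$. Shift indices so that $k=0$; then $k'\in\{4,5,6\}$.

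\textbf{Case 1:} $k'=4$. The pair $B=\{0,4\}$ gives $\delta([0,4])\ge2$. Hence $s_0+s_3\ge2$ and $s_1+s_4\ge2$, while $s_2\ge1$.

\textbf{Case 2:} $k'=5$. By symmetry, assume user $1$ is right. The pair $\{1,5\}$ gives $\delta([1,5])\ge2$, so $s_2+s_5\ge2$. Also $s_0+s_3\ge2$ and $s_1,s_4\ge1$.

\textbf{Case 3:} $k'=6$. Users $0,1$ are right and users $5,6$ are left. The pairs $\{1,5\}$ and $\{5,6\}$ give $\delta([1,5])\ge2$ and $\delta([2,6])\ge2$. Adding the latter to $s_5\ge1$ and to both parts of~\eqref{eq:right} for $k=0$ gives $2\delta([0,6])\ge5$. Therefore $\sum_{i=0}^6s_i\ge2\delta([0,6])+\delta([1,5])\ge7$.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

\subsection{Message Assignment Strategy}
The scheme of Theorem~\ref{thm:large} loses $L$ DoF per cluster, as zero-forcing does. It spreads this loss over $2L$ receivers, which lets the cluster grow by $L-2$ users. Theorem~\ref{thm:con} shows that, for large $M$, any further gain requires transmit sets with gaps. Theorem~\ref{thm:conv} shows that such a gain is at most of order $M^{-3/2}$.

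\subsection{Design of Transmit Beams}
The beams in a slot depend only on the channel in that slot. Unlike zero-forcing, however, they need long symbol extensions and a time-varying channel, and we make no claim about gains at moderate power. The upper bounds allow nonlinear codes and advance knowledge of the channel.

\section{Conclusions}\label{sec:concl}

Combining cooperation with alignment strictly improves~\eqref{eq:old} for all $L\ge3$ and $M\ge2$. In particular, two transmitters per message give a gain that scales with $K$ for every $L$. The optimal loss per user is asymptotic to $L/(2M)$ as $M$ grows. The exact value of $\tau_L(M)$ over all assignments remains open for $L,M\ge2$, apart from $L=M=2$. Whether the fully connected channel has more than $\frac12$ DoF per user asymptotically for some $M\ge3$ also remains open.

\appendices
\section{Proofs of the Auxiliary Lemmas}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:layer}]
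Fix $\epsilon>0$. Let $V_s^r$ be the complex span of all products of at most $r$ cross gains of layer $s$, including the empty product. Its dimension grows at most polynomially in $r$. So for some $r$, the spaces $V_s=V_s^r$ and $V_s^+=V_s^{r+1}$ satisfy $\dim V_s^+\le(1+\epsilon)\dim V_s$. Let $N=\prod_s\dim V_s$, take a new auxiliary variable $\xi_s$ for each layer, and set
\[
U_s=\bigoplus_{i=1}^{N/\dim V_s}\xi_s^iV_s,\qquad U_s^+=\bigoplus_{i=1}^{N/\dim V_s}\xi_s^iV_s^+ .
\]
Use $n=\lceil(1+\epsilon)\Lambda N\rceil$ slots. For each beam $v$ of layer $s$ and each $f$ in a basis of $U_s$, send one symbol along $fv$, evaluated in each slot. A common scaling of all inputs in a slot, independent of $P$, meets the power constraint.

At receiver $k$, the gains of the interfering symbols lie in the spaces $U_s^+$ with $z_k^s=1$. The gains of the desired symbols are bases of the spaces $y_kU_s$, one for each beam of user $k$. The sum of all these spaces is direct: compare coefficients of each $\xi_s^i$, and use the independence over the field of layer $s$, which contains $V_s^+$. The sum has dimension at most $n$.

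Any $m\le n$ linearly independent rational functions give almost surely independent vectors when evaluated in $n$ independent slots. This follows by induction on $m$, since expanding the $m\times m$ determinant along its last slot gives a nonzero rational function of that slot. Receiver $k$ can therefore isolate each of its $N\sum_sm_k^s$ symbols, with a nonzero gain that does not depend on $P$. Coding over many such blocks gives $d_k=\frac Nn\sum_sm_k^s$. Replacing $N$ by a large multiple and letting $\epsilon\to0$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cyclic}]
We have $\phi_i(u_i)\ne0$, since otherwise $L$ independent forms would annihilate $u_i$. Also $\phi_i(u_j)=0$ for $i<j<i+L$. So the matrix $(\phi_i(u_j))_{k\le i,j<k+L}$ is triangular and invertible, which proves the first claim.

For the second, omit $u_{k+m}$, where we may assume $0<m<L$. The vectors before it are annihilated by $\phi_{k+m-L},\dots,\phi_{k-1}$, and those after it by $\phi_{k+1},\dots,\phi_{k+m}$. These $L$ forms are distinct because $g>L$. Thus the spans of the two independent families meet only in zero.
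\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:band}]
(i) Rows $i_1<\dots<i_g$ of $G$ satisfy $j\le i_j\le j+L$, so their determinant contains the monomial $\prod_jH_{i_jj}$. The second matrix has the transposed pattern.

(ii) If $j$ and $j'$ are the first and last nonzero positions of $v$, then $Gv$ is nonzero at $j$ and at $j'+L$.

(iii) Let $G_1$ be the first $g$ rows of $G$, which form a triangular matrix, and let $G_2$ be the rest. Take $Q=[-G_2G_1^{-1}\ \ I]$. Every complex matrix $[Q'\ \ I]$ with nonzero maximal minors arises in this way: let column $j$ of $G$ be the relation among its columns $j,\dots,j+L$. Such $Q'$ are dense, so no nonzero polynomial vanishes on the entries of $G_2G_1^{-1}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rho}]
All quantities are conditioned on $H^n$. Let $W$ denote all messages and $W_{-k}$ all but $W_k$.

(a) Distinct observations are independent given $W$, which gives the first inequality. For the second, expand $I(W_B;\mathcal S^n\mid W_{\bar B})$ by the chain rule. As the messages are independent, the term for $k$ is at most $I(W_k;\mathcal S^n\mid W_{-k})$.

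(b) The first inequality follows from Fano's inequality. For $i\notin B$,
\[
I(W_B;Y_i^n\mid W_{\bar B})\le I(W_{-i};Y_i^n\mid W_i)=I(W;Y_i^n)-I(W_i;Y_i^n)\le n(\log P+O(1))-nR_i+o(n).
\]

(c) It suffices to bound $I(W_B;\mathcal S'^n\mid\mathcal S^n,W_{\bar B})$. This is at most the sum, over slots $t$ and observations $O\in\mathcal S'\setminus\mathcal S$, of
\[
h\big(O(t)\mid\mathcal S(t),W_{\bar B}\big)-\log\pi e .
\]
Consider a slot in which the coefficients of the given combinations have modulus at most $C$. Subtracting the combination leaves only noise of bounded variance, so the term is bounded independently of $P$. The other slots have probability $\epsilon_C$, which tends to $0$ as $C\to\infty$. By Jensen's inequality and the power constraint, they contribute at most $n|\mathcal S'|(\epsilon_C\log P+O(1))$. Divide by $n\log P$, and let $P$ and then $C$ tend to infinity.
\end{IEEEproof}

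\end{document}
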